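# Chaotic slip in the spring–slider model with two state variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quasi-static spring–slider with Ruina's two-state-variable friction law. Since the work of Gu, Rice, Ruina and Tse in 1984, it has been a standard numerical example of chaos in frictional sliding. We prove that the model is chaotic. For every two-state law that is sufficiently close to a velocity-weakening one-state law, but is not itself a one-state law, there is an interval of spring stiffnesses with a horseshoe and a set of stiffnesses of positive measure with a strange attractor. The chaotic orbits bifurcate from a singular cycle through infinity. The rescaled return map along this cycle converges, with all derivatives, to $u\mapsto u-\ln u+\mu$, whatever the friction parameters.

## 1. Introduction

Slip events on faults and in rock friction experiments need not repeat periodically. A basic question is whether friction alone can cause this irregularity, without noise, inertia or spatial heterogeneity. The simplest setting is a massless slider pulled through a spring and resisted by rate-and-state friction. With the two-state-variable law of Ruina (1983), the equations are

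$$
\begin{aligned}
\tau&=\tau_0+a\ln(V/V_0)+\theta_1+\theta_2,\\
\dot\theta_i&=-\frac{V}{L_i}\bigl(\theta_i+b_i\ln(V/V_0)\bigr),\qquad i=1,2,\\
\dot\tau&=k\,(V_0-V).
\end{aligned}\tag{1}
$$

Gu et al. (1984) found numerically that, as the stiffness $k$ decreases, the periodic solutions of (1) double their period and give way to apparently chaotic motion. The transition was studied further by Gu and Wong (1994) and Becker (2000). To our knowledge, the evidence for chaos in (1) has remained numerical.

With one state variable the model is planar and cannot be chaotic. At the critical stiffness it has a first integral, found by Gu et al. (1984). Bossolini, Brøns and Kristiansen (2017) showed that it is then Hamiltonian, and that its closed orbits are bounded by a cycle through infinity. When inertia is added to the one-state model, Kristiansen (2020) proved the existence of relaxation oscillations, and Erickson, Birnir and Lavallée (2008) reported chaos numerically.

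Here we prove that (1) has horseshoes and strange attractors. This happens, for suitable $k$, in each of the following cases:

- $b_1,b_2>0$ are arbitrary with $b_1+b_2>a$, and $L_1\ne L_2$ are sufficiently close;
- $b_1>a$ and $L_1\neq L_2$ are arbitrary, and $b_2>0$ is sufficiently small.

Thus an arbitrarily weak second state variable makes chaotic slip possible.

On bounded orbits of the one-state model, a weak second variable is only a regular perturbation. Near the cycle at infinity its effect is much stronger. It remembers the size of the last slip event, and this size depends logarithmically on the distance from the cycle. The memory folds the return map. Logarithmic singular limits of return maps are familiar from periodically forced homoclinic loops; see Wang and Ott (2011). In our problem there is no forcing, and the passage near a saddle is replaced by an excursion to infinity. We estimate this excursion for complex initial data, which controls all derivatives at once.

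Section 2 introduces the parameters, and section 3 writes (1) as a perturbation of a Hamiltonian system. Section 4 describes the large orbits of that system. The main result is stated in section 5. In section 6 we compute the return map, and in section 7 we deduce the chaotic dynamics. Section 8 concludes.

## 2. Model

In (1), $V>0$ is the slip rate, $V_0$ is the loading rate and $\tau$ is the shear stress. The coefficient $a$ measures the direct response of friction to a change in slip rate. The state variable $\theta_i$ has strength $b_i$ and relaxes over the slip distance $L_i$. The constants $a,b_i,L_i,k,V_0$ are positive.

Define the weights $m_i$, the mean relaxation rate $r$ and the relative rates $\rho_i$ by

$$
m_i=\frac{b_i/L_i}{b_1/L_1+b_2/L_2},\qquad r=\frac{m_1}{L_1}+\frac{m_2}{L_2},\qquad \rho_i=\frac1{rL_i}.
$$

Then $m_1+m_2=1$ and $m_1\rho_1+m_2\rho_2=1$. We use the dimensionless parameters

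$$
\alpha=\frac{b_1/L_1+b_2/L_2}{ar}-1,\qquad
\rho=m_2\rho_1+m_1\rho_2,\qquad
\gamma=m_1m_2(\rho_1-\rho_2)^2,\qquad
\kappa=\frac{k}{ar}.
\tag{2}
$$

The first three depend only on the friction law, and $\kappa$ is the bifurcation parameter. Note that $\rho-\gamma=\rho_1\rho_2>0$.

The number $\gamma$ is the variance of the relative rates. It measures the distance from a one-state law, since

$$
\begin{aligned}
(\alpha,\rho,\gamma)&\to\bigl((b_1+b_2)/a-1,\ 1,\ 0\bigr)&&\text{as }L_2\to L_1,\\
(\alpha,\rho,\gamma)&\to\bigl(b_1/a-1,\ L_1/L_2,\ 0\bigr)&&\text{as }b_2\to0 .
\end{aligned}\tag{3}
$$

In both limits, $\alpha>0$ means that steady friction weakens with velocity. From now on $(\alpha,\rho)$ ranges over a fixed compact set $\mathcal K\subset(0,\infty)^2$.

## 3. The model as a perturbation problem

We use the scaled slip $s$, defined by $ds=rV\,dt$, as the independent variable, and write a prime for $d/ds$. On compact sets this change of time preserves orbits, hyperbolicity, and the positivity of entropy and of Lyapunov exponents. Put

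$$U(x)=\alpha(x+e^{-x}).$$

**Proposition 3.1.** *If $L_1\ne L_2$, an analytic change of coordinates with $x=\ln(V/V_0)+\ln(\alpha/\kappa)$ takes (1) to*

$$
\begin{aligned}
x'&=1-p,\\
p'&=U_x(x)\,p+\gamma w-\nu,\\
w'&=p+\alpha e^{-x}-\rho w,
\end{aligned}
\qquad\qquad
\nu=\alpha-\kappa+\frac{\gamma(1+\kappa)}{\rho}.
\tag{4}
$$

*Proof.* Let $\zeta_i=\ln(V/V_0)+\theta_i/b_i$, so that $\zeta_i'=x'-\rho_i\zeta_i$. Set

$$y=m_1\zeta_1+m_2\zeta_2,\qquad z=\frac{\zeta_2-\zeta_1}{\rho_1-\rho_2}.$$

Differentiating the first equation of (1) and using (2), we obtain

$$x'=\alpha e^{-x}-\kappa+(1+\alpha)y,\qquad y'=x'-y+\gamma z,\qquad z'=y-\rho z .$$

Replace $y$ by $p=1-x'$. Then

$$p'=\alpha(1-e^{-x})p-(\alpha-\kappa)-\gamma(1+\alpha)z .$$

Replacing $z$ by $w=(1+\kappa)/\rho-(1+\alpha)z$ gives (4). ∎

Since $\gamma<\rho$, the parameter $\nu$ is a decreasing affine function of $k$. Changing the spring changes only $\nu$ in (4). If $\gamma$ and $\nu$ are small, then $\kappa$ is close to $\alpha$ and is therefore positive.

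## 4. Unperturbed problem

For $p>0$ write $q=\ln p$ and

$$H=U(x)+e^q-q .$$

Along solutions of (4),

$$
q'=U_x(x)+(\gamma w-\nu)e^{-q},\qquad H'=(\gamma w-\nu)(1-e^{-q}).\tag{5}
$$

When $\gamma=\nu=0$, the equations for $(x,q)$ decouple and have Hamiltonian $H$. This is the one-state model at critical stiffness, and $H$ is a function of the first integral in Gu et al. (1984) and Bossolini et al. (2017). Its nontrivial level curves are closed. As $H\to\infty$ they approach a *singular cycle* $\Gamma_0$, which consists of the invariant line $p=0$ and a return through infinity.

Let $\Lambda$ be large, and define $x_-<0<x_+$ by $U(x_\pm)=\Lambda/2$. Then

$$x_+=\frac{\Lambda}{2\alpha}+o(1),\qquad \alpha e^{-x_-}=\frac\Lambda2+O(\ln\Lambda).$$

Throughout, $c$ and $C$ denote positive constants independent of $\Lambda$ and of $(\alpha,\rho)\in\mathcal K$. We call a quantity *negligible*, and denote it by $\mathcal E$, if it is $O(e^{-c\Lambda})$. A negligible quantity remains negligible after multiplication by a power of $\Lambda$.

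For $H$ near $\Lambda$, let $q_-(H)<0<q_+(H)$ be the roots of $e^q-q=H-\Lambda/2$. The lines $x=x_\pm$ cut the level curve into four segments. On one of them $p$ is exponentially small and $x$ increases from $x_-$ to $x_+$. We parametrize the other three, in the order of the flow, as $(x,q)=(X,Q)(H,\sigma)$ with $\sigma\in[0,1]$:

1. $Q=q_-+\sigma(q_+-q_-)$, with $X\ge x_+$;
2. $X=x_++\sigma(x_--x_+)$, with $Q\ge q_+$;
3. $Q=q_++\sigma(q_--q_+)$, with $X\le x_-$.

In each case the value of $H$ determines the remaining coordinate. For the unperturbed flow, $ds/d\sigma$ equals

$$T=\frac{Q_\sigma}{U_x(X)}\ \text{ on segments 1 and 3},\qquad T=\frac{X_\sigma}{1-e^Q}\ \text{ on segment 2}.$$

We also write $S=e^Q+\alpha e^{-X}$.

**Lemma 4.1.** *For large $\Lambda$, these functions extend holomorphically in $H$ to the disc $\mathcal D=\{|H-\Lambda|<\Lambda/10\}$. There they satisfy the following bounds.*

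- *On all three segments, $\operatorname{Re}Q\ge-0.61\Lambda$ and $|S|\le C\Lambda$.*
- *On segments 1 and 3, $|Q_H|\le C$ and $|U_x(X)|\ge c$.*
- *On segment 1, $e^{-X}$ is negligible and $c\Lambda\le\operatorname{Re}T\le|T|\le C\Lambda$.*
- *On segments 2 and 3, $|T|\le C$.*

*Proof.* Put $h=H-\Lambda/2$, so that $\operatorname{Re}h\ge0.4\Lambda$ and $|h|\le0.6\Lambda$. The maps $q\mapsto-h+e^q$ and $q\mapsto\ln(h+q)$ are contractions of the unit discs about $-h$ and $\ln h$, respectively. Their fixed points are holomorphic in $H$, have bounded derivatives, and satisfy

$$q_-=-h+\mathcal E,\qquad q_+=\ln h+o(1).\tag{6}$$

On segment 2 we have $0<U(X)\le\Lambda/2$. The same argument, with $H-U(X)$ in place of $h$, gives

$$e^Q=H-U(X)+O(\ln\Lambda).\tag{7}$$

In particular $|e^Q|$ is comparable to $\Lambda$ there.

On segments 1 and 3 write $Q=(1-t)q_++tq_-$ with $t\in[0,1]$. We must solve $U(X)=M$, where $M=H-e^Q+Q$. By (6),

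$$|e^Q|\le0.61\Lambda e^{-0.4\Lambda t},\qquad \operatorname{Re}Q\ge-0.61\Lambda t .$$

The convex function $e^{-0.4\Lambda t}+t$ is at most $1+\mathcal E$ on $[0,1]$. Hence $\operatorname{Re}M\ge\Lambda/4$ and $|M|\le3\Lambda$.

It follows that $X\mapsto M/\alpha-e^{-X}$ and $X\mapsto-\ln(M/\alpha-X)$ are contractions of the unit discs about $M/\alpha$ and $-\ln(M/\alpha)$. Their fixed points give the two branches:

$$X=M/\alpha+\mathcal E\ \text{ on segment 1},\qquad \alpha e^{-X}=M+O(\ln\Lambda)\ \text{ on segment 3}.\tag{8}$$

All the stated bounds follow from (6)–(8). ∎

## 5. Statement of the main result

Consider the section

$$\Sigma=\{x=x_+,\ p<1\},$$

with coordinates $u=pe^{\Lambda/2}$ and $w$. Define

$$F_\mu(u)=u-\ln u+\mu .$$

**Theorem 5.1.** *For $(\alpha,\rho)\in\mathcal K$ and small $\gamma>0$, one can choose*

$$\Lambda=\ln\frac1\gamma+\rho\ln\ln\frac1\gamma+O(1)$$

*and a decreasing affine function $\mu=\mu(\nu)$ with the following properties. As $\gamma\to0$, bounded values of $\mu$ correspond to $\nu\to0$, and the first return map $\Pi_\mu$ of (4) to $\Sigma$ satisfies*

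$$\Pi_\mu(u,w)\longrightarrow\bigl(F_\mu(u),\,0\bigr).$$

*More precisely, fix a compact subset of $\{(u,w,\mu)\in\mathbb C^3:\operatorname{Re}u>0\}$. For small $\gamma$, the return map is defined and extends holomorphically to a neighbourhood of this set, and the convergence is uniform on it and on $\mathcal K$. In particular, all derivatives converge.*

Let $\mathcal S_N$ be the set of two-sided sequences of zeros and ones with at most $N$ consecutive ones. A *strange attractor* is a compact invariant set whose basin has nonempty interior and which contains a dense orbit with a positive Lyapunov exponent.

**Theorem 5.2.** *Fix $\mathcal K$ and $N\geq1$. There is $\gamma_0>0$ such that, for every friction law with $(\alpha,\rho)\in\mathcal K$ and $0<\gamma<\gamma_0$, system (1) has the following properties.*

1. *As $k$ decreases, a stable periodic orbit undergoes a supercritical period doubling, at a value of $\mu$ close to $-\ln2$.*
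2. *For every $k$ in the interval corresponding to $-3\le\mu\le-2$, the return map has a compact hyperbolic invariant set on which it is conjugate to the shift on $\mathcal S_N$. In particular, (1) has a compact invariant set with positive topological entropy.*
3. *For a set of $k$ of positive Lebesgue measure, (1) has a strange attractor.*

By (3), Theorem 5.2 covers both cases listed in the introduction.

**Remark 1.** The coordinate $u$ measures the size of the next slip event. The slip rate peaks when $p=1$, and section 6 shows that $\alpha x=\Lambda-1-\ln u+\mathcal E$ at that moment. The peak rate is therefore asymptotically proportional to $u^{-1/\alpha}$. In statement 2, the symbol $0$ means $u<1/6$, a fast event, and the symbol $1$ means $u>3$, a slower one. Any order of fast and slower events occurs, provided at most $N$ slower events are consecutive.

**Remark 2.** We do not compute $\gamma_0$. In particular, we do not claim that the theorem covers the specific parameter values simulated by Gu et al. (1984).

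## 6. Transition along the segments of $\Gamma_0$

In this section we prove Theorem 5.1. Fix $K$ larger than $\rho+2$ on $\mathcal K$. We allow complex $\nu$ and assume

$$|\gamma|,\ |\nu|\le\Lambda^Ke^{-\Lambda}.\tag{9}$$

The choice of parameters in section 6.3 will satisfy this assumption.

### 6.1. The excursion to infinity

For $H\in\mathcal D$, solve the linear equation

$$\frac{dw}{d\sigma}=T\,(S-\rho w)\tag{10}$$

along segments 1, 2 and 3 in turn, starting from $w=0$. Call the final value $\Omega(H)$. It is holomorphic in $H$.

By Lemma 4.1, the propagator of (10) from $\sigma_0$ to $\sigma\geq\sigma_0$ is bounded by $e^{-c\Lambda(\sigma-\sigma_0)}$ on segment 1, and by $C$ on segments 2 and 3. The solution is therefore $O(\Lambda)$ throughout.

**Lemma 6.1.** *Consider a solution of (4) that starts at the beginning of segment 1, with $|H_0-\Lambda|\le\Lambda/20$ and $|w|\le C$. It reaches the end of segment 3 with*

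$$H=H_0+\mathcal E,\qquad w=\Omega(H_0)+\mathcal E .$$

*The transition map extends holomorphically to complex initial data and complex $\nu$, with the same estimates.*

*Proof.* Use $(H,\sigma,w)$ as coordinates. As long as $H\in\mathcal D$ and $|w|\le\Lambda^2$, Lemma 4.1 and (9) show that both $(\gamma w-\nu)e^{-Q}$ and $H'$ are negligible. On segments 1 and 3, equation (5) gives

$$Q_\sigma\,\sigma'=U_x(X)+(\gamma w-\nu)e^{-Q}-Q_HH'=U_x(X)(1+\mathcal E).$$

On segment 2, $X_\sigma\sigma'=1-e^Q$ exactly. Hence $ds/d\sigma=T(1+\mathcal E)$, which is positive for real data. With $\sigma$ as independent variable,

$$\frac{dH}{d\sigma}=\mathcal E,\qquad \frac{dw}{d\sigma}=T(S-\rho w)+\mathcal E .$$

The right-hand sides are holomorphic in $(H,w,\nu)$.

The first equation gives $H=H_0+\mathcal E$. By Cauchy's estimate, replacing $H$ by $H_0$ in $T$ and $S$ causes only another negligible error. Variation of constants then gives $w=O(\Lambda)$, so the provisional bounds are never reached. Finally, the initial value of $w$ is damped by $e^{-c\Lambda}$ on segment 1. Thus the final value is $\Omega(H_0)+\mathcal E$. ∎

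The next lemma shows that $w$ remembers the size of the event.

**Lemma 6.2.** *Let $\beta=2^{-\rho}(1+\alpha)/(\alpha+\rho)>0$. As $\Lambda\to\infty$,*

$$\Omega(\Lambda+\zeta)-\Omega(\Lambda)\longrightarrow\beta\zeta,$$

*uniformly for bounded complex $\zeta$ and $(\alpha,\rho)\in\mathcal K$.*

*Proof.* By compactness, it suffices to take a sequence $\Lambda\to\infty$ along which $(\alpha,\rho)$ converges. Put $H=\Lambda\xi$, at first with $\xi$ real, and put $W=w/\Lambda$.

*Segment 1.* Equation (10) reads $dw/dq=(e^q-\rho w)/\alpha+\mathcal E$. Hence $w=e^q/(\alpha+\rho)+\mathcal E$, and at the end of the segment

$$W\to\frac{\xi-1/2}{\alpha+\rho}.$$

On the other two segments, $T$ and $S/\Lambda$ are bounded. By dominated convergence, we may pass to their pointwise limits in (10).

*Segment 2.* Let $\ell=\xi-(1-\sigma)/2$. For $\sigma<1$, equation (7) gives $S/\Lambda\to\ell$ and $T\to1/(2\alpha\ell)$. The limit equation is

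$$\alpha\ell\,\frac{dW}{d\ell}=\ell-\rho W .$$

Its solution with the above initial value is $W=\ell/(\alpha+\rho)$. The final value is $\xi/(\alpha+\rho)$.

*Segment 3.* Let $\ell=\xi-\sigma(\xi-\frac12)$. For $\sigma>0$, equation (8) gives $S/\Lambda\to\ell$ and $T\to(\xi-\frac12)/\ell$. The limit equation is

$$\ell\,\frac{dW}{d\ell}=\rho W-\ell,$$

where $\ell$ decreases from $\xi$ to $\frac12$. Solving it gives

$$
\frac{\Omega(\Lambda\xi)}{\Lambda}\longrightarrow
\omega(\xi):=2^{-\rho}\left(\frac{\xi^{1-\rho}}{\alpha+\rho}+\int_{1/2}^{\xi}\ell^{-\rho}\,d\ell\right).
$$

The functions on the left are holomorphic and uniformly bounded for $|\xi-1|<1/10$. By Vitali's theorem, they and their derivatives converge locally uniformly on that disc. Thus $\Omega_H(\Lambda+\zeta)\to\omega_\xi(1)=\beta$, uniformly for bounded $\zeta$. Integrating in $\zeta$ proves the lemma. ∎

### 6.2. The passage along the line $p=0$

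For $x_-\le x\le x_+$, put

$$v=p\,e^{\Lambda-U(x)},\qquad \bar w(x)=\alpha\int_{x_-}^xe^{-\rho(x-y)-y}\,dy .$$

Then $v=u$ on $\Sigma$. Moreover $0\le\bar w\le C\Lambda$, and $\bar w(x_+)$ is negligible. Define

$$I_0=\int_{x_-}^{x_+}e^{-U}dx,\qquad I_1=\int_{x_-}^{x_+}e^{-U-\rho(x-x_-)}dx,\qquad I_2=\int_{x_-}^{x_+}e^{-U}\bar w\,dx .$$

Both $e^{-U}$ and $e^{-U-\rho x}$ are integrable on $\mathbb R$, so

$$I_0\asymp1,\qquad I_1\asymp\Lambda^{-\rho},\qquad I_2=O(\Lambda).\tag{11}$$

**Lemma 6.3.** *A solution of (4) that starts at $x=x_-$, with $|v_-|\le C$ and $|w_-|\le C\Lambda$, reaches $x=x_+$ with*

$$v=v_-+e^\Lambda(\gamma I_1w_-+\gamma I_2-\nu I_0)+\mathcal E,\qquad w=\mathcal E .$$

*The transition map extends holomorphically to complex $(v_-,w_-,\nu)$, with the same estimates.*

*Proof.* With $x$ as independent variable, (4) becomes

$$\frac{dv}{dx}=\frac{U_x\,p\,v+e^{\Lambda-U}(\gamma w-\nu)}{1-p},\qquad \frac{dw}{dx}=\frac{p+\alpha e^{-x}-\rho w}{1-p}.$$

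The interval has length $O(\Lambda)$. On it, $U\le\Lambda/2$ and $|U_x|+\alpha e^{-x}\le C\Lambda$.

As long as $|v|\le\Lambda^{K+2}$ and $|w|\le\Lambda^2$, the quantity $p=ve^{U-\Lambda}$ is negligible. Using (9), we obtain

$$w=w_-e^{-\rho(x-x_-)}+\bar w(x)+\mathcal E,\qquad \frac{dv}{dx}=e^{\Lambda-U}(\gamma w-\nu)+\mathcal E .$$

These give $w=O(\Lambda)$ and $v=O(\Lambda^{K+1})$, so the provisional bounds hold on the whole interval. Integrating the second equation completes the proof. ∎

### 6.3. The return map

*Proof of Theorem 5.1.* Given small $\gamma>0$, choose a large $\Lambda$ such that

$$\beta\,e^\Lambda\gamma I_1=1 .\tag{12}$$

This is possible by continuity and (11), which also gives the stated asymptotics of $\Lambda$. Define

$$\mu=e^\Lambda\bigl(\gamma I_1\Omega(\Lambda)+\gamma I_2-\nu I_0\bigr).\tag{13}$$

For bounded $\mu$, we have $\gamma=O(\Lambda^\rho e^{-\Lambda})$ and $\nu=O(\Lambda^{\rho+1}e^{-\Lambda})$. Hence (9) holds.

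Start on $\Sigma$ with $(u,w,\mu)$ in the given compact set. Then $q=\ln u-\Lambda/2$, so

$$H_0=\Lambda-\ln u+\mathcal E,\qquad q=q_-(H_0).$$

By Lemma 6.1 and (6), the solution reaches $x=x_-$ with $v_-=u+\mathcal E$. By Lemmas 6.1 and 6.2, it arrives there with

$$w_-=\Omega(\Lambda)-\beta\ln u+o(1).$$

Lemma 6.3, together with (12) and (13), shows that it then returns to $\Sigma$ at

$$\bigl(u-\ln u+\mu+o(1),\ \mathcal E\bigr).$$

For real data this is the first return, because the only intermediate crossing of $x=x_+$ has $p>1$. Every step is holomorphic and every estimate is uniform, so Cauchy's estimates give convergence of the derivatives. ∎

## 7. Proof of the main result

We prove the three statements of Theorem 5.2 in turn. We use repeatedly that $\mu$ is an increasing affine function of $k$, and that $\Pi_\mu$, being a return map, is a diffeomorphism onto its image. In this section primes denote derivatives with respect to $u$.

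### 7.1. Period doubling

The map $F_\mu$ has the fixed point $u=e^\mu$, with multiplier $1-e^{-\mu}$. This point is attracting for $\mu>-\ln2$, and its multiplier crosses $-1$ transversally at $\mu=-\ln2$. There $u=\frac12$, and the Schwarzian derivative is

$$\frac{F_\mu'''}{F_\mu'}-\frac32\left(\frac{F_\mu''}{F_\mu'}\right)^2=16-24<0 .$$

The bifurcation is therefore a nondegenerate supercritical period doubling. The second multiplier of the limit map is zero. These conditions are open in the $C^3$ topology on families, so Theorem 5.1 proves statement 1.

### 7.2. The horseshoe

Let $-3\le\mu\le-2$ and write $F=F_\mu$. Since $F(1/6)<0$ and $F(3)<0$, the map has two inverse branches

$$G_0:[0,\infty)\to(0,\tfrac16),\qquad G_1:[0,\infty)\to(3,\infty).$$

**Lemma 7.1.** *For every $j\ge0$, the map $G_0\circ G_1^j$ is a contraction of $[0,\frac16]$, with Lipschitz constant at most $1/5$.*

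*Proof.* Let $u_0$ lie in its image, and set $u_i=F^i(u_0)$. For $1\le i\le j$ we have $u_i>3$. Hence $F'(u_i)\ge2/3$ and $u_i-u_{i+1}=\ln u_i-\mu>3$. It follows that $u_1\ge3j$, and so

$$\ln(1/u_0)=u_1-u_0-\mu\ge3j+\tfrac{11}6 .$$

Since $|F'(u_0)|=1/u_0-1\ge5/(6u_0)$, we obtain

$$|(F^{j+1})'(u_0)|\ge\tfrac56\,e^{11/6}\left(\tfrac23e^3\right)^j>5 .\qquad∎$$

By Lemma 7.1, each sequence in $\mathcal S_N$ is the itinerary of a unique two-sided orbit $(u_n)$ of $F$. Each $u_n$ depends continuously on the sequence. These orbits lie in a fixed compact subset of $(0,\frac16)\cup(3,\infty)$ and satisfy

$$|(F^j)'(u_n)|\ge c\,5^{j/(N+1)}.\tag{14}$$

Bounded orbits of $\Pi_\mu$ are the zeros in $\ell^\infty(\mathbb Z,\mathbb R^2)$ of the map

$$(u_n,w_n)_n\longmapsto\bigl((u_{n+1},w_{n+1})-\Pi_\mu(u_n,w_n)\bigr)_n .$$

For the limit map, the derivative at $(u_n,0)_n$ is

$$(\hat u_n,\hat w_n)_n\longmapsto\bigl(\hat u_{n+1}-F'(u_n)\hat u_n,\ \hat w_{n+1}\bigr)_n .$$

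This operator has a uniformly bounded inverse. Indeed, by (14), the unique bounded solution of $\hat u_{n+1}-F'(u_n)\hat u_n=h_n$ is

$$\hat u_n=-\sum_{j\ge0}\frac{h_{n+j}}{(F^{j+1})'(u_n)} .$$

By Theorem 5.1 and the contraction principle, for small $\gamma$ there is exactly one orbit of $\Pi_\mu$ in a fixed small neighbourhood of each $(u_n,0)_n$. It has the same itinerary. Uniqueness and compactness show that this correspondence is continuous in the product topology and commutes with the shift. It is therefore a conjugacy onto a compact invariant set.

The linearized operators along the new orbits also have uniformly bounded inverses, which is the standard operator criterion for uniform hyperbolicity. Finally, $\mathcal S_N$ contains $\mathcal S_1$, whose entropy is $\ln\frac{1+\sqrt5}2$, and the return time is bounded on the invariant set. This proves statement 2.

### 7.3. Strange attractors

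We use the following extension of the theorems of Benedicks and Carleson (1991) and Mora and Viana (1993). See Viana (1993) and Bonatti, Díaz and Viana (2005, chapter 4).

**Theorem 7.2 (Hénon-like families).** *There are an integer $d\ge3$ and a number $\delta_0>0$ with the following property. Let $\varphi_\eta$, $\eta\in[1,3]$, be a smooth family of embeddings of $[-10,10]^2$ into $\mathbb R^2$. Suppose that it is $\delta_0$-close in $C^d$, jointly in the parameter and the point, to*

$$(Z,w)\mapsto(1-\eta Z^2,\,0).$$

*Then $\varphi_\eta$ has a strange attractor for a set of $\eta$ of positive Lebesgue measure.*

To apply it, we find the quadratic family inside an iterate of $F_\mu$. This is a one-dimensional version of the usual rescaling near a homoclinic tangency (Palis and Takens 1993).

**Lemma 7.3.** *There are $\mu_n\in(-1,-\frac12)$ and $\lambda_n>0$, with $\lambda_n\to0$, such that*

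$$\frac{F^{\,n+2}_{\mu_n-\lambda_n^2\eta/2}(1+\lambda_nY)-1}{\lambda_n}\longrightarrow\eta-Y^2$$

*locally uniformly for $(Y,\eta)\in\mathbb C^2$. For bounded $(Y,\eta)$ and large $n$, all intermediate iterates have positive real part.*

*Proof.* For $-1\le\mu\le-\frac12$, let $z_0=1$, and let $z_{j+1}>1$ solve $F_\mu(z_{j+1})=z_j$. These points depend continuously on $\mu$. We have $z_1>2$ and $z_{j+1}-z_j=\ln z_{j+1}-\mu>1$, so $z_j\ge j+1$.

The critical point of $F_\mu$ is $1$, and its image is $1+\mu$. The next image $F_\mu(1+\mu)$ tends to infinity as $\mu\downarrow-1$, and is less than $1$ at $\mu=-\frac12$. We can therefore choose $\mu_n$ so that it equals $z_n$. At this parameter, put

$$\varepsilon=1+\mu_n,\qquad A=(F_{\mu_n}^n)'(z_n)=\prod_{j=1}^n(1-z_j^{-1}),\qquad \lambda=\lambda_n=\frac{2\varepsilon}{A}.$$

Then $1/(n+1)\le A\le1$ and $-\ln\varepsilon=z_n+1-2\varepsilon\ge n$. Thus $\lambda\le2(n+1)e^{-n}$.

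We have $|F_\mu'|\le1$ on $\operatorname{Re}u\ge\frac12$, and $\partial_\mu F_\mu=1$. Consequently, for $|h|+n|\delta|\le\frac12$, the first $n$ iterates of $z_n+h$ under $F_{\mu_n+\delta}$ stay within $\frac12$ of $z_{n-1},\dots,z_0$. The last iterate is $n$-Lipschitz in $\delta$. Cauchy's estimate in $h$ gives, uniformly in $n$,

$$F^n_{\mu_n+\delta}(z_n+h)=1+Ah+O(|h|^2+n|\delta|).\tag{15}$$

Now take $\delta=-\lambda^2\eta/2$, with $(Y,\eta)$ bounded. Taylor expansion at the critical point gives

$$F_{\mu_n+\delta}(1+\lambda Y)=\varepsilon(1+\Delta),\qquad \Delta=\frac\lambda A\bigl(Y^2-\eta+O(\lambda)\bigr).$$

The next iterate is $z_n+h$, where

$$h=\varepsilon\Delta-\ln(1+\Delta)+\delta=-\Delta+O(\lambda^2/A^2).$$

By (15), the final iterate equals $1+\lambda\bigl(\eta-Y^2+O(n^2\lambda)\bigr)$. Since $n^2\lambda\to0$, the lemma follows. ∎

The substitution $Y=\eta Z$ turns $Y\mapsto\eta-Y^2$ into $Z\mapsto1-\eta Z^2$. Fix $n$ so large that the rescaled iterate in Lemma 7.3 is $\delta_0/2$-close to this family in $C^d$. For this fixed $n$, all intermediate iterates lie in a compact subset of $\{u>0\}$.

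By Theorem 5.1, for all sufficiently small $\gamma$ the family $\Pi_\mu^{\,n+2}$, written in the coordinates

$$u=1+\lambda_n\eta Z,\qquad \mu=\mu_n-\lambda_n^2\eta/2,$$

satisfies the hypothesis of Theorem 7.2. It has a strange attractor for a set of $\eta$, and hence of $k$, of positive measure. The return time is bounded on this attractor, so the union of the flow lines through it is a strange attractor of (1). This proves statement 3 and completes the proof of Theorem 5.2. ∎

## 8. Conclusions

The quasi-static spring–slider with two state variables has horseshoes and strange attractors. They occur for every genuinely two-state friction law near a velocity-weakening one-state law, at stiffnesses near the critical one.

The mechanism is explicit. A small distance $u$ from the singular cycle produces an event whose size varies like $-\ln u$. The second state variable stores that size and feeds it into the nucleation of the next event. Near one-state laws, the resulting recurrence $u\mapsto u-\ln u+\mu$ governs successive peak slip rates, and the friction parameters enter only through the scaling.

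Our argument is perturbative in $\gamma$. It leaves open whether every velocity-weakening two-state law with $L_1\ne L_2$ is chaotic for some stiffness.
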